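\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\K}{\mathbb K^{\mathrm{GP}}}
\newcommand{\M}{\mathcal M_1}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\dP}{\mathrm d_{\mathrm P}}
\newcommand{\dGP}{\mathrm d_{\mathrm{GP}}}
\newcommand{\Leb}{\mathrm{Leb}}

\title{A short proof of the fixed-point theorem\\ for self-similar random measured metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iziquel proved that a distributional equation which glues rescaled copies of a random measured metric space and random blocks along a tree has, under a first-moment condition, exactly one solution in which a typical point has integrable height. We give a short proof of this theorem in its full generality. Once the spaces are parametrized by functions with values in an $\ell^1$-sum of copies of $C([0,1])$, the gluing becomes an affine contraction of an $L^1$ space. Existence, uniqueness and convergence of the iterates then follow together from Banach's fixed-point theorem, and the convergence comes with a geometric rate.
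\end{abstract}

\section{Introduction}

Many random metric spaces that occur as scaling limits can be cut into smaller independent copies of themselves. The Brownian continuum random tree \cite{A91} splits into three copies at a branchpoint \cite{A94}. A stable tree splits into countably many along a spine \cite{HPW}, and a stable looptree \cite{CK} does so around a loop \cite{Iz}. The law $\eta$ of such a space solves an equation
\begin{equation}\label{eq:fix}
\eta=\phi(\eta),
\end{equation}
where $\phi$ describes how the copies are put back together. One would like to know when this equation determines $\eta$. Albenque and Goldschmidt \cite{AG} answered the question for the Brownian tree, and other families of real trees were treated in \cite{BS,RW,CRW}.

Iziquel \cite{Iz} considers a general class of such equations, in which countably many copies are glued along a tree, with random blocks inserted between them. The solutions need be neither trees nor compact. The main theorem of that paper, \cite[Theorem~1]{Iz}, gives existence and uniqueness among the laws for which the distance from the root to a random point is integrable.

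To our knowledge, the proof in \cite{Iz} is the only one in this generality. It first solves equations for the one-point and two-point distances, using \cite{JO}. Uniqueness comes from an induction on the size of the sampled distance matrix, in which a case analysis reduces each step to a theorem on perpetuities \cite{V}. Existence requires the tightness criterion of \cite{GPW}, which is checked with the help of a tagged fragment. A further induction gives the convergence of the iterates.

We replace all these steps by one computation of an $L^1$ norm. A distance in the glued space is a sum with one term for each copy and one term for the blocks. The glued space therefore lies isometrically in the $\ell^1$-sum of its pieces, and the position of a point in that sum is an affine function of positions in the copies. This lifts $\phi$ to a strict contraction of a Banach space. The argument uses no distance matrices, reconstruction theorem or tightness criterion, and no result of \cite{Iz}. It also gives the convergence and moment statements \cite[Theorems~3 and~2(i)]{Iz}. We do not consider the separate results of \cite{Iz} on the maximal height and on fractal dimensions.

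Section~\ref{sec:prelim} fixes notation and states the three textbook facts we need. Section~\ref{sec:setting} presents the model and the earlier ideas on which we build. The results are stated in Section~\ref{sec:results} and proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Trees and notation}

Throughout, $\Gamma$ is a finite or countably infinite rooted plane tree with root $\emptyset$. We write $k\preceq i$ if $k$ lies on the finite path from $\emptyset$ to $i$, ends included, and $k\prec i$ if moreover $k\neq i$. We set $\Sigma_\Gamma:=\{\mathbf x\in(0,1)^\Gamma:\sum_i x_i=1\}$.

\subsection{Prokhorov and Gromov--Prokhorov distances}

For a separable metric space $(Y,d)$, let $\M(Y)$ be the set of its Borel probability measures, with the Prokhorov distance $\dP$. This distance metrizes weak convergence, and $\M(Y)$ is Polish when $Y$ is. If two $Y$-valued random variables $A,A'$ with laws $\nu,\nu'$ satisfy $\PP(d(A,A')>\varepsilon)\le\varepsilon$, then $\dP(\nu,\nu')\le\varepsilon$. By Markov's inequality, it follows that
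\begin{equation}\label{eq:markov}
\dP(\nu,\nu')^{q+1}\le \E\big[d(A,A')^q\big],\qquad q>0.
\end{equation}

A rooted measured metric space $\mathfrak X=(X,d,\mu,\rho)$ consists of a complete separable metric space, a measure $\mu\in\M(X)$ and a point $\rho\in X$. Put
\[
\dGP(\mathfrak X,\mathfrak X'):=\inf\big\{d^Z(\iota(\rho),\iota'(\rho'))+\dP(\iota_*\mu,\iota'_*\mu')\big\},
\]
where $\iota,\iota'$ range over isometric embeddings of $X,X'$ into a common space $(Z,d^Z)$. Identifying spaces at distance zero gives the metric space $\K$. For $\delta\in\M(\K)$ and $p\ge1$, define
\[
m_p(\delta):=\iint d(\rho,x)^p\,\mu(\mathrm dx)\,\delta(\mathrm d\mathfrak X),
\qquad
\M^p:=\{\delta: m_p(\delta)<\infty\}.
\]

\subsection{Three classical facts}

The following facts serve only to choose coordinates. None of them involves gluing or fixed points.
\begin{itemize}
\item[(F1)] Every separable metric space embeds isometrically in $C([0,1])$ with the supremum norm (Banach and Mazur, \cite[Chapter~XI, \S8]{Ba}). After a translation, any prescribed point is sent to $0$.
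\item[(F2)] Let $\pi$ be a continuous map from a Polish space $Y$ onto a metric space $Z$. Every Borel probability measure on $Z$ is the image under $\pi$ of one on $Y$ (\cite[Theorem~9.1.5]{Bo}; see also \cite{Lu}).
\item[(F3)] For each Polish space $Y$ there is a measurable map $\sigma_Y:\M(Y)\times[0,1)\to Y$ such that $\sigma_Y(\nu,U)$ has law $\nu$ whenever $U$ is uniform (\cite[Lemma~3.22]{Ka}).
\end{itemize}

\section{Setting}\label{sec:setting}

\subsection{The gluing operation}

We recall the model of \cite[Section~3.1]{Iz}. Fix $\alpha\in(0,1)$ and $\mathbf r,\mathbf s\in\Sigma_\Gamma$. Each vertex $k\in\Gamma$ carries an input space $\mathfrak X_k=(X_k,d_k,\mu_k,\rho_k)$ and a block. The block is a compact metric space with one marked point for $k$ and one for each child of $k$.

Sample independent exit points $e_k\in X_k$ with laws $\mu_k$, and multiply the distances in $X_k$ by $r_k^\alpha$. Attach $e_k$, and the roots $\rho_i$ of the children $i$ of $k$, to the corresponding marked points of the block of $k$. The output is the resulting space, with root $\rho_\emptyset$ and measure $\mu:=\sum_i s_i\mu_i$.

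Let $L(i,j)$ be the distance between $\rho_i$ and $\rho_j$ in the output when all inputs are single points. This is a pseudometric on $\Gamma$. The blocks have no mass, so they affect the class of the output only through $L$. Explicitly, this class is that of the completed metric quotient of $\{(i,x):i\in\Gamma,\ x\in X_i\}$ for the pseudometric
\begin{equation}\label{eq:dist}
d\big((i,x),(j,y)\big)=L(i,j)+\sum_{k\in\Gamma}r_k^\alpha\,d_k\big(p_k(i,x),p_k(j,y)\big),
\end{equation}
where $p_k(i,x)$ is the point at which one enters $X_k$ when coming from $(i,x)$:
\[
p_k(i,x):=\begin{cases}
x&\text{if }k=i,\\
e_k&\text{if }k\prec i,\\
\rho_k&\text{otherwise.}
\end{cases}
\]

Formula \eqref{eq:dist} collects the cases that are written separately in \cite{Iz}. For $i=j$ it reduces to $r_i^\alpha d_i(x,y)$. For $i\ne j$, the term $k=i$ equals $r_i^\alpha d_i(x,e_i)$ if $i\prec j$ and $r_i^\alpha d_i(x,\rho_i)$ if not, and symmetrically for $k=j$. Any other $k$ contributes $r_k^\alpha d_k(\rho_k,e_k)$ if it is an ancestor of exactly one of $i$ and $j$, and nothing otherwise.

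Now let $(\cR,\cS,\cL)$ be a random choice of $(\mathbf r,\mathbf s,L)$, with an arbitrary joint law $\tau$. For $\delta\in\M(\K)$, let $\phi(\delta)$ be the law of the class of the output when the inputs are i.i.d.\ with law $\delta$ and independent of $(\cR,\cS,\cL)$. This is the map in \eqref{eq:fix}, also written $\Psi(\cdot,\tau)$ in \cite{Iz}.

\subsection{Hypotheses}

Let $J$ be a random vertex with $\PP(J=i\mid\cR,\cS,\cL)=\cS_i$. The hypotheses of \cite{Iz} are
\begin{equation}\tag{H1}
\PP\big(\cL(\emptyset,i)>0\text{ for some }i\in\Gamma\big)>0
\end{equation}
and, for a given $p\ge1$,
\begin{equation}\tag{H2$_p$}
\E\Big[\Big(\sum_{k\preceq J}\cR_k^\alpha\Big)^p\Big]<1,
\qquad
\E\big[\cL(\emptyset,J)^p\big]<\infty.
\end{equation}
We write
\[
c:=\E\Big[\sum_{k\preceq J}\cR_k^\alpha\Big],\qquad \lambda:=\E\big[\cL(\emptyset,J)\big],
\]
so that (H2$_1$) reads $c<1$ and $\lambda<\infty$.

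\subsection{Related models and methods}

Contraction arguments for distributional equations are classical; see R\"osler \cite{Ro} and the survey \cite{AB}. Hutchinson and R\"uschendorf \cite{HR} apply them to random fractal measures in a fixed ambient space. We borrow their device of running the contraction on random variables defined over a tree of i.i.d.\ parameters.

For random metric spaces, the closest contraction argument is that of Rembart and Winkel \cite{RW}. They attach compact trees by their roots to a random segment, and use a Wasserstein distance built on the Gromov--Hausdorff metric. S\'enizergues \cite{Se} treats more general compact blocks in the same spirit. These arguments control the maximal height, and do not cover the present model. Here the copies are also attached above sampled points of one another, and (H2$_1$) allows unbounded solutions. For an example, let $\Gamma$ be a half-line and $\cL(i,j)=|i-j|$, and take deterministic weights with $\cS_i$ decreasing fast enough.

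Broutin and Sulzbach \cite{BS} study the model with $\Gamma$ finite, $\cL=0$ and $c=1$, which is outside our hypotheses. They encode real trees by height functions, and our operator \eqref{eq:T} is a vector-valued analogue of their operator on excursions \cite[Section~2.4]{BS}. Embedding trees in $\ell^1$ goes back to Aldous \cite{A91} and is also used in \cite{RW}. Universal spaces are a standard way to handle measurability, as in \cite{Se}.

The step we add is to give each summand of the height recursion its own component in an $\ell^1$-sum of universal spaces. The recursion then records all distances, for arbitrary inputs and blocks, and it still has the contraction constant $c$ of the scalar recursion.

\section{Main results}\label{sec:results}

\subsection{Existence, uniqueness and convergence}

The first statement is \cite[Theorem~1]{Iz}. Hypothesis (H1), which is assumed there, is not needed.

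\begin{theorem}\label{thm:main}
Under {\rm(H2$_1$)}, Equation \eqref{eq:fix} has exactly one solution $\eta$ in $\M^1$.
\end{theorem}

The second statement contains \cite[Theorems~3 and~2(i)]{Iz} and adds a rate of convergence.

\begin{theorem}\label{thm:conv}
Assume {\rm(H2$_1$)}, and let $\eta$ be the solution above.
\begin{enumerate}
\item[(i)] We have $m_1(\eta)=\lambda/(1-c)$. For every $\delta\in\M^1$ and $n\ge0$,
\[
\dP\big(\phi^n(\delta),\eta\big)^3\le c^n\big(m_1(\delta)+m_1(\eta)\big).
\]
In particular, $\phi^n(\delta)$ converges weakly to $\eta$.
\item[(ii)] If {\rm(H2$_p$)} holds for some $p\ge1$, then $\eta\in\M^p$.
\end{enumerate}
\end{theorem}

\begin{remark}
Since all the $\cS_i$ are positive, (H1) is equivalent to $\lambda>0$. By (i), it says exactly that $\eta$ is not the law of the one-point space.
\end{remark}

\subsection{Overview of the technique}

We describe a random space by a function $f(\omega,t)$ with values in a fixed Banach space. The variable $\omega$ selects the space, and a uniform $t\in[0,1)$ selects a point according to its measure. The root is the origin, so the $L^1$ norm of $f$ is the mean height of a random point. An exit point is obtained by evaluating $f$ at an independent uniform time. This operation is linear in $f$, which is why the gluing is affine.

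\section{Proof of existence, uniqueness and convergence}\label{sec:proof}

\begin{proposition}\label{prop}
Assume {\rm(H2$_1$)}. There are a Banach space $(\cF,\|\cdot\|)$ and maps $\Lambda:\cF\to\M^1$ and $T:\cF\to\cF$ such that, for all $f,g\in\cF$:
\begin{enumerate}
\item[(a)] $\Lambda$ is onto, $m_1(\Lambda f)=\|f\|$ and $\dP(\Lambda f,\Lambda g)^3\le\|f-g\|$;
\item[(b)] $\|Tf\|=\lambda+c\|f\|$ and $\|Tf-Tg\|=c\|f-g\|$;
\item[(c)] $\Lambda(Tf)=\phi(\Lambda f)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:conv}(i)]
By (b) and Banach's theorem, $T$ has a fixed point $f_*$, and $\|f_*\|=\lambda/(1-c)$. By (c), $\eta:=\Lambda f_*\in\M^1$ solves \eqref{eq:fix}. By (a), any $\delta\in\M^1$ can be written $\Lambda g$. Then $\phi^n(\delta)=\Lambda(T^ng)$, so
\[
\dP\big(\phi^n(\delta),\eta\big)^3\le\|T^ng-f_*\|=c^n\|g-f_*\|\le c^n\big(m_1(\delta)+m_1(\eta)\big).
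\]
If $\delta$ solves \eqref{eq:fix}, letting $n\to\infty$ gives $\delta=\eta$.
\end{proof}

We now construct $\cF$, $\Lambda$ and $T$, and prove the proposition.

\subsection{Coding random spaces by functions}

\paragraph{The ambient space.}
Let $(\B,|\cdot|)$ be the $\ell^1$-sum of countably infinitely many copies of $C([0,1])$. It is a separable Banach space, and (F1) holds with $\B$ in place of $C([0,1])$. By relabelling coordinates, we identify $\B$ with the $\ell^1$-sum of copies of $\B$ indexed by $\{*\}\sqcup\Gamma$. Thus a vector $y\in\B$ and a finitely supported family $(y_k)_{k\in\Gamma}$ in $\B$ define, linearly, a vector $\langle y;(y_k)_k\rangle\in\B$, with
\begin{equation}\label{eq:norm}
\big|\langle y;(y_k)_k\rangle\big|=|y|+\sum_{k\in\Gamma}|y_k|.
\end{equation}

For $\nu\in\M(\B)$, let $[\nu]\in\K$ be the class of $\B$ with measure $\nu$ and root $0$. The map $\nu\mapsto[\nu]$ is $1$-Lipschitz by the definition of $\dGP$, and it is onto by (F1).

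\paragraph{The blocks.}
Consider the map $(\mathbf r,\mathbf s,b)\mapsto(\mathbf r,\mathbf s,(|b_i-b_j|)_{i,j})$ on the Polish space $[0,1]^\Gamma\times[0,1]^\Gamma\times\{b\in\B^\Gamma:b_\emptyset=0\}$. It is continuous for the product topologies. By (F1), its range consists of all triples whose last entry is a pseudometric on $\Gamma$. Applying (F2) to $\tau$, we may therefore assume that there are random vectors $b=(b_i)_{i\in\Gamma}$ in $\B$ with
\begin{equation}\label{eq:b}
b_\emptyset=0,\qquad \cL(i,j)=|b_i-b_j|.
\end{equation}

\paragraph{The probability space.}
Let $\xi:=(\cR,\cS,b,(U_k)_{k\in\Gamma})$, where the $U_k$ are i.i.d., uniform on $[0,1)$ and independent of $(\cR,\cS,b)$. Let $\Theta:=\bigcup_{n\ge0}\Gamma^n$ be the set of finite words on the alphabet $\Gamma$. Let $(\Omega,\PP)$ be the product space of families $\omega=(\xi^\theta)_{\theta\in\Theta}$ of independent copies of $\xi$. From now on $\xi$ denotes the coordinate of the empty word, and we put $\omega_k:=(\xi^{k\theta})_{\theta\in\Theta}\in\Omega$ for $k\in\Gamma$. The $\omega_k$ are i.i.d.\ with law $\PP$, and independent of $\xi$.

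\paragraph{The coding.}
Let $\cF:=L^1(\Omega\times[0,1),\PP\otimes\Leb;\B)$ be the Banach space of measurable $\B$-valued functions, up to almost everywhere equality, for which
\[
\|f\|:=\E\int_0^1|f(\omega,t)|\,\mathrm dt<\infty.
\]
Let $\mu_f(\omega)$ be the image of Lebesgue measure under $f(\omega,\cdot)$. By Fubini's theorem, $\mu_f$ is a random element of $\M(\B)$, and it is almost surely unchanged if $f$ is modified on a null set. We define $\Lambda f$ as the law of $[\mu_f]$.

\begin{proof}[Proof of Proposition~\ref{prop}(a)]
The identity $m_1(\Lambda f)=\|f\|$ holds because the root is $0$. Apply \eqref{eq:markov} with $q=2$ in $\K$, and then, for each $\omega$, with $q=1$ in $\B$. This gives
\[
\dP(\Lambda f,\Lambda g)^3\le\E\big[\dGP([\mu_f],[\mu_g])^2\big]\le\E\big[\dP(\mu_f,\mu_g)^2\big]\le\|f-g\|.
\]
Finally, let $\delta\in\M^1$. By (F2), $\delta$ is the image under $\nu\mapsto[\nu]$ of a law $\tilde\delta$ on $\M(\B)$. Using (F3), set
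\[
N(\omega):=\sigma_{\M(\B)}\big(\tilde\delta,U_\emptyset(\omega)\big),\qquad f(\omega,t):=\sigma_{\B}\big(N(\omega),t\big).
\]
Then $\mu_f=N$ has law $\tilde\delta$. Hence $[\mu_f]$ has law $\delta$, and $\|f\|=m_1(\delta)<\infty$.
\end{proof}

\subsection{The gluing as an affine contraction}

Following a fixed enumeration of $\Gamma$, cut $[0,1)$ into consecutive half-open intervals of lengths $\cS_i(\omega)$. Let $J=J(\omega,t)$ be the index of the interval containing $t$. If this interval is $[a,a+\cS_J)$, let $V:=(t-a)/\cS_J$. For fixed $\omega$ and uniform $t$, the index $J$ has law $\cS(\omega)$, and $V$ is uniform and independent of $J$. In particular, this $J$ is as in the hypotheses.

Put $V_k:=V$ if $k=J$, and $V_k:=U_k$ otherwise. For $f\in\cF$, define
\begin{equation}\label{eq:T}
Tf(\omega,t):=\Big\langle\, b_J\,;\ \big(\mathbf 1_{\{k\preceq J\}}\,\cR_k^\alpha\, f(\omega_k,V_k)\big)_{k\in\Gamma}\Big\rangle .
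\end{equation}
On each set $\{J=i\}$ this is a finite sum of measurable functions, so $Tf$ is measurable.

\begin{proof}[Proof of Proposition~\ref{prop}(b)]
We work under $\PP\otimes\Leb$. The variable $(\cR,\cS,b,J)$, the variable $V$, the $U_k$ and the $\omega_k$ are all independent. Therefore, for each $k$,
\begin{equation}\label{eq:indep}
(\omega_k,V_k)\text{ has law }\PP\otimes\Leb\text{ and is independent of }(\cR,J).
\end{equation}
The term $b_J$ cancels in $Tf-Tg$. By \eqref{eq:norm} and \eqref{eq:indep},
\[
\|Tf-Tg\|=\sum_{k\in\Gamma}\E\Big[\mathbf 1_{\{k\preceq J\}}\cR_k^\alpha\,\big|(f-g)(\omega_k,V_k)\big|\Big]=c\,\|f-g\|.
\]
Since $|b_J|=\cL(\emptyset,J)$, the same computation gives $\|Tf\|=\lambda+c\|f\|<\infty$. These two identities also show that $T$ respects almost everywhere equality and maps $\cF$ into $\cF$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}(c)]
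Fix $\omega$. Perform the gluing with parameters $(\cR,\cS,\cL)$ and with inputs and exit points
\[
\mathfrak X_k:=\big(\B,|\cdot|,\mu_f(\omega_k),0\big),\qquad e_k:=f(\omega_k,U_k).
\]
Map the output into $\B$ by
\[
\iota(i,x):=\big\langle\, b_i\,;\ (\cR_k^\alpha\,p_k(i,x))_{k\in\Gamma}\big\rangle .
\]
This is well defined, because $p_k(i,x)=0$ unless $k\preceq i$. By \eqref{eq:norm} and \eqref{eq:b}, $|\iota(i,x)-\iota(j,y)|$ is the right-hand side of \eqref{eq:dist}. So $\iota$ preserves distances, and it sends the root $(\emptyset,0)$ to $0$. The class of the output is therefore $[\iota_*\mu]$, where $\mu$ is its measure.

For uniform $t$, the point $(J,f(\omega_J,V))$ has law $\mu$, and by \eqref{eq:T} its image under $\iota$ is $Tf(\omega,t)$. Hence $\iota_*\mu=\mu_{Tf}(\omega)$, and the class of the output is $[\mu_{Tf}(\omega)]$.

Now let $\omega$ have law $\PP$. The classes of the inputs are i.i.d.\ with law $\Lambda f$, and independent of $(\cR,\cS,\cL)$. Given $(\cR,\cS,b)$ and all the $\omega_k$, the exit points are independent with laws $\mu_f(\omega_k)$, because the $U_k$ remain independent and uniform. By the definition of $\phi$, the random variable $[\mu_{Tf}]$ thus has law $\phi(\Lambda f)$.
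\end{proof}

This completes the proof of Theorem~\ref{thm:main} and Theorem~\ref{thm:conv}(i).

\subsection{Higher moments}

\begin{proof}[Proof of Theorem~\ref{thm:conv}(ii)]
Write $\|\cdot\|_p$ for $L^p$ norms under $\PP\otimes\Leb$. By (H2$_p$), we have $c_p:=\|\sum_{k\preceq J}\cR_k^\alpha\|_p<1$. Minkowski's inequality, applied conditionally on $(\cR,J)$, and \eqref{eq:indep} give
\[
\E\Big[\Big(\sum_{k\preceq J}\cR_k^\alpha|f(\omega_k,V_k)|\Big)^p\,\Big|\,\cR,J\Big]
\le\Big(\sum_{k\preceq J}\cR_k^\alpha\Big)^p\|f\|_p^p .
\]
Hence $\|Tf\|_p\le\|\cL(\emptyset,J)\|_p+c_p\|f\|_p$, and the sequence $(T^n0)_n$ is bounded in $L^p$. It converges to $f_*$ in $L^1$, and so almost everywhere along a subsequence. Fatou's lemma yields $m_p(\eta)=\|f_*\|_p^p<\infty$.
\end{proof}

\end{document}
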